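\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ang}{\operatorname{ang}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Zero-noise limits and stochastic instability]{Zero-noise limits and stochastic instability\\ of non-uniformly hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
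\subjclass{Primary: 37D25. Secondary: 37C40, 37H15.}
\keywords{Dominated splitting, non-uniform hyperbolicity, SRB measure, zero-noise limit, stochastic stability}

\begin{document}

\begin{abstract}
We prove that every zero-noise limit on an attractor with dominated splitting is the sum of a multiple of a Gibbs $cu$-state and a measure whose smallest center-unstable exponent has non-positive integral. For mostly contracting center-stable and non-uniformly expanding center-unstable directions, this gives a necessary and sufficient condition for stochastic stability, and an optimal lower bound for the weight of the SRB measures in the limit. We show that non-uniform expansion for random orbits, stated to be sufficient by Alves, Ara\'ujo and V\'asquez, is not. We also construct a $C^\infty$ attractor of this kind, with a unique and fully supported SRB measure, which is unstable under uniform additive noise. Its center-unstable direction has dimension two, and we prove that this is the least possible.
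\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A chaotic system is best described through the time averages of its orbits. An invariant probability is an \emph{SRB measure} if it gives these averages for a set of positive volume, its \emph{basin}. Such a description is useful only if it survives small random errors at each iterate. This is the property of \emph{stochastic stability}, which Palis \cite{Pa} conjectured to hold for a dense set of systems. It holds for hyperbolic attractors \cite{Ki,Yo} and for H\'enon-like attractors \cite{BeV}.

Bonatti and Viana \cite{BV} and Alves, Bonatti and Viana \cite{ABV} constructed SRB measures for diffeomorphisms with a dominated splitting and non-uniform contraction or expansion. Building on \cite{AA}, Alves, Ara\'ujo and V\'asquez stated in \cite[Theorem A]{AAV} that such a diffeomorphism is stochastically stable exactly when its random orbits are also non-uniformly expanding. Later, zero-noise limits were used to produce SRB measures \cite{CY,CMY,Mi1}. Stability was proved in the presence of a strong-unstable bundle, under sign conditions on the exponents of all Gibbs $u$-states, by Andersson \cite{An} and more generally by Mi \cite{Mi2}.

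One would like to drop the hypothesis on random orbits altogether, at least for additive noise on a transitive attractor. Ara\'ujo and Tahzibi \cite{AT} made intermittent circle maps unstable, but with perturbations that turn the neutral point into a sink. Under additive noise those maps are stable \cite{SvS}.

Here we describe the zero-noise limits assuming only domination, and determine what expansion for random orbits implies. It forces a definite part of the limit to be SRB, but in general not all of it, so the criterion of \cite{AAV} needs correcting. We then show that the hypothesis on random orbits cannot be dropped, even for uniform additive noise on a transitive attractor, unless the center-unstable direction has dimension one.

\subsection{Non-uniformly hyperbolic diffeomorphisms}

Let $f$ be a $C^2$ diffeomorphism of a compact Riemannian manifold $M$ with volume $m$. Let $U$ be an open set with $f(\overline U)\subset U$, and put $\Lambda=\bigcap_{n\ge0}f^n(U)$. Let $T_UM=E^{cs}\oplus E^{cu}$ be a continuous invariant splitting, and write
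\[
u=\dim E^{cu},\qquad \vfi(x)=\log\|Df^{-1}|E^{cu}_x\|,\qquad
\chi(x)=\liminf_{n\to\infty}-\frac1n\log\|Df^{-n}|E^{cu}_x\|.
\]
Thus $\chi$, defined on $\Lambda$, is the smallest center-unstable Lyapunov exponent. We use the three conditions of \cite{AAV}.
\begin{enumerate}
\item[(a)] \emph{Domination:} $\|Df|E^{cs}_x\|\,\|Df^{-1}|E^{cu}_{fx}\|\le\lambda<1$ on $U$.
\item[(b)] \emph{Non-uniform expansion:} for some $c_u>0$ we have $\limsup\frac1n\sum_{j<n}\vfi(f^jx)\le-c_u$ at $m$-almost every $x\in U$.
\item[(c)] \emph{Mostly contracting center-stable direction:} $\limsup\frac1n\log\|Df^n|E^{cs}_x\|<0$ on a set of positive volume in each disk of a local unstable manifold.
\end{enumerate}
A \emph{Gibbs $cu$-state} is an invariant probability on $\Lambda$ with $\chi>0$ almost everywhere and absolutely continuous conditional measures on the unstable manifolds tangent to $E^{cu}$. The next result is due to V\'asquez \cite[Theorem C and Corollary 4.1]{Vz}, following \cite{BV,ABV}.

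\begin{Theorem}\label{t.srb}
Under {\rm(a)--(c)} there are finitely many SRB measures in $U$. They are ergodic, their basins cover almost all of $U$, and every Gibbs $cu$-state is a convex combination of them.
\end{Theorem}

In this case we denote by $c_*\ge c_u$ the maximum of $-\int\vfi\,d\mu$ over the SRB measures $\mu$.

\subsection{Statement of results}

A \emph{random perturbation} consists of a continuous map $t\mapsto f_t$ from a metric space to $\operatorname{Diff}^2(M)$, with $f_{t^*}=f$, and of probabilities $\theta_\ep$ whose compact supports converge to $\{t^*\}$ as $\ep\to0$. Given a law $\theta$ for the parameter, \emph{random orbits} are defined by $x_n=f_{t_n}(x_{n-1})$, where the $t_n$ are independent with law $\theta$.

We call a probability \emph{observable} for $\theta$ if it is an accumulation point of $\frac1N\sum_{n=1}^N\operatorname{law}(x_n)$ for some absolutely continuous law of $x_0$ on $U$. Observable measures are stationary. A \emph{zero-noise limit} is an accumulation point, as $\ep\to0$, of measures $\mu^\ep$ observable for $\theta_\ep$. It is $f$-invariant and supported in $\Lambda$. We say that $f$ is \emph{stochastically stable}, for the given perturbation, if all zero-noise limits are convex combinations of SRB measures.

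The perturbations in \cite{AAV} are \emph{non-degenerate}: the supports are nested and connected, and for each $\ep$ and all large $n$, uniformly in $x_0$, the law of $x_n$ is absolutely continuous and its possible values cover a ball of fixed radius around $f^n(x_0)$. For these, Ara\'ujo \cite{Ar} (see \cite[Theorem 2.3]{AAV}) proved that the time averages of almost every random orbit of every point are given by one of finitely many \emph{random physical measures}. Their supports have non-empty interior and are contained in their basins. So our notion of stability agrees on $U$ with that of \cite{AAV}.

Our first result requires neither (b), nor (c), nor non-degeneracy.

\begin{maintheorem}\label{t.A}
Assume {\rm(a)}. Every zero-noise limit of every random perturbation of $f$ is a sum $\mu_G+\mu_0$ of mutually singular invariant measures, where $\mu_G$ is a non-negative multiple of a Gibbs $cu$-state and
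\[
\int\chi\,d\mu_0\le0,\qquad \int\vfi\,d\mu_0\ge0 .
\]
\end{maintheorem}

For absolutely continuous noise, Mi \cite{Mi1} showed that a limit with positive integrated exponents has \emph{some} ergodic component which is a Gibbs $cu$-state; see also \cite{CMY}. In \cite{Mi2} he showed that a limit with uniformly positive center-unstable and uniformly negative center-stable exponents is a Gibbs $cu$-state. Theorem~\ref{t.A} contains both conclusions and controls the remainder. Its form is inspired by the neutral decomposition of Buzzi, Crovisier and Sarig \cite{BCS}. See \cite{BY} for related work on unperturbed orbits.

We say that $f$ is \emph{non-uniformly expanding for random orbits at rate $c>0$} if, for all small $\ep$, we have $\limsup\frac1n\sum_{j<n}\vfi(x_j)\le-c$ almost surely for $m$-almost every $x_0\in U$. The condition in \cite{AAV} is that this holds for some $c>0$.

\begin{maincorollary}\label{c.B}
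Assume {\rm(a)--(c)} and fix a random perturbation.
\begin{enumerate}
\item $f$ is stochastically stable if and only if, for some $c>0$,
\[
\lim_{n\to\infty}\ \limsup_{\ep\to0}\ \sup_{\mu^\ep}\ \mu^\ep\Big\{\frac1n\sum_{j<n}\vfi\circ f^j\ge-c\Big\}=0,
\]
where $\mu^\ep$ ranges over the observable measures.
\item If $f$ is non-uniformly expanding for random orbits at rate $c$, then the SRB measures have total weight at least $c/c_*$ in every zero-noise limit.
\item If the SRB measure is unique and the perturbation is non-degenerate, then $f$ is stochastically stable if and only if it is non-uniformly expanding for random orbits at \emph{every} rate $c<c_*$.
\end{enumerate}
\end{maincorollary}

Item (1) is close to the criterion in \cite{Mi2}. The bound in item (2) is attained for every $c$.

\begin{maintheorem}\label{t.C}
There is a $C^\infty$ diffeomorphism satisfying {\rm(a)--(c)}, with $E^{cs}$ uniformly contracted, a unique SRB measure $\mu$ and a fixed point $p$, with the following property. For each $0<c<c_*$ there is a non-degenerate random perturbation for which $f$ is non-uniformly expanding for random orbits at rate $c$, the stationary measure $\mu^\ep$ in $U$ is unique, and
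\[
\mu^\ep\to\frac c{c_*}\,\mu+\Big(1-\frac c{c_*}\Big)\delta_p\ne\mu .
\]
\end{maintheorem}

Hence the sufficiency part of \cite[Theorem A]{AAV}, and \cite[Corollary C]{AAV}, are false as stated. The gap is in Subsection 6.3 of the arXiv version. There the set $K_n$ of points that visited a cylinder in the last $n$ iterates is identified with the complement of a subset $A_n$ of the cylinder, so the mass staying away from the cylinder is not controlled.

The noise in Theorem~\ref{t.C} is adapted to the map. Our main example shows that this is not needed. Let $\DD\subset\mathbb C$ be the open unit disk.

\begin{maintheorem}\label{t.D}
There is a $C^\infty$ diffeomorphism satisfying {\rm(a)--(c)} on $U=\TT^2\times\DD^2$, with $u=2$, with $E^{cs}$ uniformly contracted, and with a unique SRB measure $\mu$ whose support is $\Lambda$, such that the following holds.
\begin{enumerate}
\item Let $\xi_n$ be independent copies of a bounded random vector with a density bounded away from zero near the origin, for instance uniform on a ball. Then, for small $\ep$, the chain $x_n=f(x_{n-1})+\ep\xi_n$ has a unique stationary measure $\mu^\ep$ in $U$, and
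\[
\liminf_{\ep\to0}\int\vfi\,d\mu^\ep\ge0>\int\vfi\,d\mu .
\]
In particular $\mu$ is not a zero-noise limit.
\item For each $0<c<c_*$ there is an additive noise, whose laws are mixtures of two uniform laws on centered cubes, for which $f$ is non-uniformly expanding for random orbits at rate $c$ and is not stochastically stable.
\end{enumerate}
\end{maintheorem}

The example uses a chain of saddle connections. That noise can change the route taken along such a chain is known from the theory of heteroclinic networks \cite{Ba}. We do not identify the limits in item (1), and we do not know whether item (2) can occur with a single uniform law. The dimension $u=2$ is optimal, by the following result in the spirit of \cite{Ma,PS}.

\begin{maintheorem}\label{t.E}
Assume {\rm(a)--(c)} and $u=1$. Then $E^{cu}$ is uniformly expanded over the support of each SRB measure. If these supports cover $\Lambda$, then $f$ is stochastically stable for every random perturbation. If $E^{cs}$ is uniformly contracted, then $f$ is stochastically stable for every non-degenerate one.
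\end{maintheorem}

In Section~\ref{s.disks} we compare stationary measures with volume on disks. We deduce Theorem~\ref{t.A}, Corollary~\ref{c.B} and Theorem~\ref{t.E} in Section~\ref{s.limits}. Section~\ref{s.class} introduces a class of attractors, in which we find the examples for Theorem~\ref{t.C} (Section~\ref{s.sharp}) and Theorem~\ref{t.D} (Section~\ref{s.unstable}). The letter $C$ denotes constants that may change from line to line, and $A\asymp B$ means $C^{-1}\le A/B\le C$.

\section{Disks at hyperbolic times}\label{s.disks}

Here we assume only (a), and we fix $c>0$. Put $K=f(\overline U)$. For parameters near $t^*$ we have $f_t(K)\subset\operatorname{int}K$, and random orbits starting in $U$ lie in $\operatorname{int}K$ from the second iterate on.

\subsection{Distortion control}

Approximate $E^{cs}$ and $E^{cu}$ on $K$ by smooth bundles. Call a $u$-plane \emph{admissible} if it is the graph of a linear map of norm at most $a$ from the second bundle to the first. For admissible planes $P,Q$ at nearby points $x,y$, let $\ang(P,Q)$ be the norm of the difference of these maps after parallel transport.

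Take $a$ small, the approximation fine, and $t$ in a small neighborhood $T_0$ of $t^*$. By (a), $Df_t$ preserves the admissible planes and contracts those at a given point by a factor $\lambda_1<1$. Since the $f_t$ are uniformly $C^2$,
\begin{equation}\label{e.ang}
\ang(Df_tP,Df_tQ)\le\lambda_1\ang(P,Q)+C\dist(x,y).
\end{equation}
By continuity we may also arrange, for some $\delta_1>0$, that
\begin{equation}\label{e.cont}
\|Df_t^{-1}|Q\|\le e^{\vfi(x)+c/2}\quad\text{for $Q$ admissible at a point within $\delta_1$ of $x$.}
\end{equation}

All disks in this section lie in $K$ and have admissible tangent planes, and $m_\Delta$ is the normalized volume on a disk $\Delta$. Given $\theta$, we say that $\Delta$ is \emph{contracted for $j$ steps} if there are $t_1,\dots,t_j\in\supp\theta$ such that, for each $k\le j$, the map $(f_{t_1}\circ\dots\circ f_{t_k})^{-1}$ sends $\Delta$ to such a disk and has derivative of norm at most $e^{-ck/2}$ along $\Delta$.

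As in \cite{ABV}, $n$ is a \emph{hyperbolic time} of a random orbit if $\sum_{j=n-k+1}^n\vfi(x_j)\le-ck$ for all $1\le k\le n$. The next lemma is a random version of the estimates in \cite[Section 2]{ABV}.

\begin{Lemma}\label{l.hyp}
Let $D$ be a disk which is flat in one of finitely many fixed charts, and let $D_j$ be its image under $f_{t_j}\circ\dots\circ f_{t_1}$. Let $n$ be a hyperbolic time for $x_0\in D$, with $\dist_D(x_0,\partial D)>\delta_1e^{-cn/2}$. Then the ball $B$ of radius $\delta_1$ around $x_n$ in $D_n$ avoids $\partial D_n$ and is contracted for $n$ steps. Its tangent planes are $C$-Lipschitz, and the density of the image of $m_D$ varies on $B$ by a factor at most $C$.
\end{Lemma}

\begin{proof}
Take a curve of length at most $\delta_1$ in $D_n$ starting at $x_n$. By induction on $k$ and \eqref{e.cont}, its preimage in $D_{n-k}$ stays within $\delta_1$ of $x_{n-k}$, and the backward derivative along it is at most $e^{-ck/2}$. This proves the first assertion.

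Now join two points of $B$ by a curve in $B$. Let $d_j\le e^{-c(n-j)/2}d_n$ be the length of its preimage in $D_j$, and let $\ang_j$ compare the tangent planes at the ends of this preimage. Since $\ang_0\le Cd_0$, inequality \eqref{e.ang} gives $\ang_j\le C\sum_{i\le j}\lambda_1^{j-i}d_i$. Hence $\sum_{j\le n}(\ang_j+d_j)\le Cd_n$. This gives the Lipschitz bound. It also gives the distortion bound, because the logarithm of the Jacobian is a Lipschitz function of the point and the plane.
\end{proof}

\subsection{A component of the stationary measure}

Fix $\delta>0$ much smaller than $\delta_1$ and than $1/C$. Let $\D$ be the family of disks which, in the exponential chart at one of their points, are graphs over the $2\delta$-ball of the tangent plane of a function with $C$-Lipschitz derivative. It is compact in the $C^1$ topology, and $\Delta\mapsto m_\Delta$ is continuous on it.

\begin{Proposition}\label{p.disks}
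There is $C>1$ such that, if $\theta$ has compact support in $T_0$ and $\mu$ is observable for $\theta$, then there are a measure $\nu\le\mu$ and a finite measure $\omega$ on $\D$ satisfying
\begin{enumerate}
\item $\int(\vfi+c)\,d(\mu-\nu)\ge0$;
\item $C^{-1}\nu\le\int m_\Delta\,d\omega(\Delta)\le C\mu$;
\item every disk in $\supp\omega$ is contracted for $j$ steps, for all $j$.
\end{enumerate}
If $\int\vfi\,d\mu\le-2c$, then $\omega(\D)$ is bounded away from zero, uniformly in $\theta$ and $\mu$.
\end{Proposition}

\begin{proof}
The disks contracted for $j$ steps form a closed subset of $\D$. Let $\mathcal A_j$ be the set of pairs $(\mu',\nu')$ with $\nu'\le\mu'$ and $\mu'(M)\le1$ which satisfy (2) for some measure carried by this subset. The sets $\mathcal A_j$ are compact, convex and decreasing.

Fix $D$ as in Lemma~\ref{l.hyp}, a sequence of parameters and $n\ge j$. Let $\mu'$ be the image of $m_D$ at time $n$. Let $\nu'$ be its restriction to the set $G$ of images of the points $x_0$ to which the lemma applies. Choose a maximal $\delta$-separated subset of $G$ for the distance in $D_n$, and let $\Delta_i\subset D_n$ be the disks of $\D$ centered at its points. They cover $G$. Their overlap is bounded in terms of $u$, because $D_n$ is almost Euclidean in the $10\delta$-ball around each center. By Lemma~\ref{l.hyp}, $\mu'|\Delta_i\asymp\mu'(\Delta_i)\,m_{\Delta_i}$. So $\omega'=\sum_i\mu'(\Delta_i)\delta_{\Delta_i}$ shows that $(\mu',\nu')\in\mathcal A_j$, for a uniform $C$.

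Next we note that along any orbit
\begin{equation}\label{e.gaps}
\sum_{n\le N,\ n\text{ not hyperbolic}}(\vfi(x_n)+c)\ge0 .
\end{equation}
Indeed, put $S_n=\sum_{i=1}^n(\vfi(x_i)+c)$. Then $n$ is hyperbolic exactly when $S_n=\min_{0\le i\le n}S_i$. So the sum over each maximal block of non-hyperbolic times in $[1,N]$ is positive.

Let $\zeta$ be the initial law defining $\mu$. We may assume that it is carried by $\operatorname{int}K$. Approximating its density by step functions on small boxes, we approximate $\zeta$ in total variation by an average $\zeta'$ of measures $m_D$. Average the pairs $(\mu',\nu')$ over $D$, over the parameters and over $n\le N$, and let $N\to\infty$ along a subsequence of the sequence defining $\mu$. The times $n<j$ and the points within $\delta_1e^{-cn/2}$ of $\partial D$ contribute nothing in the limit. We obtain a pair in $\mathcal A_j$ which satisfies (1), by \eqref{e.gaps}, and whose first entry is within $\|\zeta-\zeta'\|$ of $\mu$. Letting $\zeta'\to\zeta$ and $j\to\infty$ proves (1)--(3).

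Finally, if $\int\vfi\,d\mu\le-2c$, then (1) gives $\int(\vfi+c)\,d\nu\le-c$. So $\nu(M)\ge c/\sup_K|\vfi+c|$, and (2) bounds $\omega(\D)$ from below.
\end{proof}

\section{Zero-noise limits}\label{s.limits}

\subsection{Decomposition of the limit}

An \emph{unstable disk} is a $C^1$ disk $\Delta\subset\Lambda$ tangent to $E^{cu}$ such that $\sup_\Delta\|Df^{-n}|E^{cu}\|$ decays exponentially. Call a Borel subset of $\Lambda$ \emph{negligible} if it has zero volume in every unstable disk. These notions are the same for $f$ and its powers.

An invariant probability vanishing on negligible sets is a Gibbs $cu$-state. Indeed, $\{\chi\le0\}$ meets no unstable disk, so it is negligible. Moreover, by domination, two unstable disks through a common interior point coincide near that point. Hence an unstable disk meets only countably many members of a disjoint family of open local unstable manifolds. So the singular parts of the conditional measures on such a family are carried by a negligible set.

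\begin{proof}[Proof of Theorem~\ref{t.A}]
Let $\mu=\lim\mu^{\ep_i}$. Choose a negligible set $Z$ of maximal $\mu$-measure. Replacing it by the union of its iterates, we make it invariant. Put $\mu_0=\mu|Z$ and $\mu_G=\mu-\mu_0$. By maximality $\mu_G$ vanishes on negligible sets, so it is a multiple of a Gibbs $cu$-state.

Fix $k\ge1$ and put $\vfi_k=\log\|Df^{-k}|E^{cu}\|$. Compositions of $k$ random maps form a random perturbation of $f^k$. The measures $\mu^{\ep_i}$ are observable for it: take as initial law the average of the laws of $x_0,\dots,x_{k-1}$. Apply Proposition~\ref{p.disks} to $f^k$ with $c=1$, and let $\nu\le\mu$ and $\omega$ be limits of the resulting measures along a subsequence. Items (1) and (2) pass to the limit.

By item (3), the disks in $\supp\omega$ are exponentially contracted by backward iterates of $f^k$, and these iterates stay in $K$ with admissible tangent planes. So the disks lie in $\Lambda$ and are tangent to $E^{cu}$; that is, they are unstable disks. By (2) we get $\nu(Z)=0$, and so $\nu\le\mu_G$. Writing $\mu-\nu=\mu_0+(\mu_G-\nu)$ in (1) gives
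\[
\int\vfi_k\,d\mu_0\ge-1-\int\max\{\vfi_k,0\}\,d\mu_G .
\]
Now $\vfi_k/k\to-\chi$ boundedly $\mu$-almost everywhere, and $\chi>0$ holds $\mu_G$-almost everywhere. Dividing by $k$ and letting $k\to\infty$ yields $\int\chi\,d\mu_0\le0$. By subadditivity, $\int\vfi\,d\mu_0\ge\frac1k\int\vfi_k\,d\mu_0$ for all $k$, so $\int\vfi\,d\mu_0\ge0$.
\end{proof}

\subsection{Conditions for stochastic stability}

\begin{proof}[Proof of Corollary~\ref{c.B}]
Let $\mu=\mu_G+\mu_0$ be a zero-noise limit. By Theorem~\ref{t.srb}, $\mu_G$ is a combination of SRB measures. Put $A_n=\frac1n\sum_{j<n}\vfi\circ f^j$.

(1) The sets $\{A_n>-c\}$ are open, so the stated condition implies $\mu\{A_n>-c\}\to0$. Then $\chi\ge c$ holds $\mu$-almost everywhere, and Theorem~\ref{t.A} forces $\mu_0=0$. Conversely, suppose that $f$ is stochastically stable and take $c<c_u$. The set $\{A_n\ge-c\}$ is closed in $K$. So the upper limit in $\ep$ is at most the largest mass that an SRB measure gives to this set. This tends to zero by the ergodic theorem.

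(2) By Fatou's lemma, $\int\vfi\,d\mu^\ep\le-c$ for all observable measures and small $\ep$. Hence
\[
-c\ge\int\vfi\,d\mu_G+\int\vfi\,d\mu_0\ge-c_*\,\mu_G(M).
\]

(3) Sufficiency follows from (2). If $f$ is stable and $c<c_*$, then for small $\ep$ all random physical measures in $U$ satisfy $\int\vfi\le-c$. These measures give the time averages of almost all random orbits.
\end{proof}

\subsection{One-dimensional center-unstable direction}

\begin{proof}[Proof of Theorem~\ref{t.E}]
Let $\mu$ be an SRB measure with support $\Sigma$. Apply Proposition~\ref{p.disks} with $\theta=\delta_{t^*}$ and $c=c_u/2$. We get $\omega\ne0$, carried by unstable arcs contained in
\[
B=\{y\in\Lambda:\|Df^{-j}|E^{cu}_y\|\le e^{-cj/2}\text{ for all }j\ge0\},
\]
with $\int m_\Delta\,d\omega\le C\mu$. For $\omega$-almost every $\Delta$, almost every point of $\Delta$ lies in the basin of $\mu$. By Fatou's lemma, the lengths of the iterates of any subarc tend to infinity. Therefore the iterates of $\Delta$ contain arbitrarily long arcs centered arbitrarily close to any given point of $\Sigma$.

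Suppose that $E^{cu}$ is not uniformly expanded over $\Sigma$. By compactness there is $x_*\in\Sigma$ with $\|Df^n|E^{cu}_{x_*}\|\le1$ for all $n\ge0$. By (a), $\prod_{j<n}\|Df|E^{cs}_{f^jx_*}\|\le\lambda^n$. So $x_*$ has an exponentially contracted local stable manifold of codimension one, tangent to $E^{cs}$ at $x_*$ \cite{HPS}. Some iterate of an interior point $y$ of $\Delta$ lies on it. By \eqref{e.ang}, the angles between $E^{cu}$ along the two asymptotic orbits are summable. Hence $L_0=\sup_{n\ge0}\|Df^n|E^{cu}_y\|$ is finite.

Let $I\subset\Delta$ be the arc of length $r/n$ centered at $y$. As long as the derivatives along $I$ are at most $2L_0$, the lengths of its first $n$ iterates add up to at most $2L_0r$. By \eqref{e.ang}, the distortion is then at most $e^{CL_0r}$. If $r$ is small, induction shows that the derivatives stay below $2L_0$ up to time $n$. Thus, for some $L$ and for a set of arcs $\Delta$ of positive $\omega$-measure, the sets
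\[
E_n=\{y\in\Lambda:\|Df^j|E^{cu}_y\|\le L\text{ for }0\le j\le n\}
\]
satisfy $m_\Delta(E_n)\ge1/(Ln)$ for all $n\ge1$. It follows that $\sum_n\mu(B\cap E_n)=\infty$.

On the other hand, if $y\in E_n$ and $f^j(y)\in B$ with $j\le n$, then $e^{cj/2}\le L$. So the sets $f^n(B\cap E_n)$ have bounded overlap, and the series converges. This contradiction proves the first assertion.

If the supports cover $\Lambda$, then $\chi>0$ everywhere and Theorem~\ref{t.A} gives $\mu_0=0$.

If $E^{cs}$ is uniformly contracted, each $\Sigma$ is a hyperbolic set. Taking limits of the long arcs above, we see that it contains the local unstable manifolds of its points. So it is an attractor, with arbitrarily small trapping neighborhoods. The support of a random physical measure is forward invariant under $f$ and has non-empty interior, so it contains some $\Sigma$. This support lies in the basin of the measure, so for small $\ep$ the measure is carried by any given neighborhood of $\Sigma$. Hence zero-noise limits are carried by the union of the sets $\Sigma$, and again $\mu_0=0$.
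\end{proof}

\section{A class of solenoidal attractors}\label{s.class}

\subsection{The base map}

Let $V$ be a $C^\infty$ vector field on $\RR^u$ with flow $\phi_t$. Put
\[
J_t(z)=|\det D\phi_{-t}(z)|,\qquad W_t(z)=\int_0^t\|DV(\phi_{-s}z)\|\,ds .
\]
We assume the following.
\begin{enumerate}
\item[(V1)] $V(z)=(\log3)z$ for $|z|\ge1$, and almost every orbit leaves the unit ball.
\item[(V2)] For some $\gamma>0$, $J_t(z)\le C(1+t)^{-9/4}e^{-\gamma W_t(z)}$ whenever $1\le|z|\le3\sqrt u$ and $t\ge0$.
\end{enumerate}
Let $\eta=3^{-k}/6$ with $k$ large. Define a smooth covering $g$ of $\TT^u$ by $g(z)=\eta\,\phi_1(z/\eta)$ for $|z|\le\eta$, and $g(z)=3z$ elsewhere.

\begin{Proposition}\label{p.base}
For large $k$, the map $g$ has an ergodic invariant probability $\bar\mu$ equivalent to Lebesgue measure, with $\int\log\|Dg^{-1}\|\,d\bar\mu<0$. The preimages of every point are dense.
\end{Proposition}

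\begin{proof}
On $S=[-\frac12,\frac12]^u$ the inverse branches of $g$ are $b_v(z)=(z+v)/3$, for $v\in\{-1,0,1\}^u\setminus\{0\}$, and a central branch $b_0$. By (V1), the sets $b_0^nb_v(S)$, $n\ge0$, partition $S$ up to a null set. Let $F=g^{n+1}$ on $b_0^nb_v(S)$. Its transfer operator
\[
\R\psi=\sum_{n,v}|\det D(b_0^nb_v)|\;\psi\circ b_0^nb_v
\]
preserves integrals. The terms with $n\le k$ coincide with those of the operator $\R_0$ of the linear map $z\mapsto3z$. For $n=k+j$ we have $b_0^nb_v(z)=\eta\,\phi_{-j}(2(z+v))$, and (V2) applies on the cube $2(S+v)$.

Put $\alpha=\min\{\gamma,1/8\}$ and $\Theta=J_j^{1/\alpha}$, for $j\ge1$. By Gronwall's inequality, $\|D\phi_{-j}\|\le e^{W_j}$ and $|\nabla\log J_j|\le Cje^{W_j}$. By (V2), $\Theta\le Cj^{-9/(4\alpha)}e^{-W_j}$. So $\Theta$ and $\Theta\,\phi_{-j}$ are Lipschitz on the cube, with constant $L_j=Cj^{1-9/(4\alpha)}$. It follows that
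\[
|J_j(w)-J_j(w')|+J_j(w)\,|\phi_{-j}w-\phi_{-j}w'|^\alpha\le CL_j^\alpha|w-w'|^\alpha\le Cj^{-2}|w-w'|^\alpha .
\]
Thus the terms with $n=k+j$ have norm at most $C\eta^uj^{-2}$ on the H\"older space $C^\alpha(S)$, with $C$ independent of $k$. The terms of $\R_0$ with $n>k$ also add up to $O(\eta^u)$. Therefore $\|\R-\R_0\|\le C\eta^u$.

Now $\R_01=1$, and $\R_0$ contracts the H\"older seminorm by $3^{-\alpha}$. So for small $\eta$ the operator $\R$ is a contraction on functions of zero mean. Hence there is a density $\varrho=1+O(\eta^u)$ such that
\begin{equation}\label{e.mix}
\R^n\psi\to\varrho\int\psi\quad\text{uniformly, for all }\psi\in C^\alpha(S).
\end{equation}
In particular $\varrho\,dz$ is $F$-invariant and ergodic. Applying \eqref{e.mix} to bump functions shows that the preimages of every point are dense.

The set $b_0^{k+j}b_v(S)$ has volume at most $C\eta^uj^{-9/4}$. So the inducing time is integrable, and spreading $\varrho\,dz$ along orbits gives $\bar\mu$. Points of this set spend at most $j$ iterates in $\{|z|<\eta\}$ before the inducing time. So this ball has $\bar\mu$-measure at most $C\eta^u\sum_jj^{-5/4}$. Finally, $\|Dg^{-1}\|$ equals $1/3$ outside the ball and is bounded independently of $\eta$ inside it.
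\end{proof}

\subsection{The diffeomorphism}

Fix such a $k$. We can write $g=3h$, where $h$ is a diffeomorphism of $\TT^u$ isotopic to the identity; the isotopy comes from $3^{-t}\phi_t$. Consider Smale's solenoid map of $\TT\times\overline\DD\subset S^3$,
\[
P(z,w)=\big(3z,\ \sigma e^{2\pi i\ell z}w+\tfrac12e^{2\pi iz}\big),
\]
with $\sigma>0$ small. The image of the core circle is unknotted. For the integer $\ell$ that matches the framings, isotopy extension makes $P$ the restriction of a diffeomorphism of $S^3$.

Let $M=(S^3)^u$ and $U=\TT^u\times\DD^u$. Extend $h\times\mathrm{id}$ from $\overline U$ to $M$ by cutting off the isotopy, and put
\[
f=(P\times\dots\times P)\circ(h\times\mathrm{id}).
\]
The projection $\Pi:U\to\TT^u$ satisfies $\Pi\circ f=g\circ\Pi$, and $f$ contracts its fibers by $\sigma$. Let $E^{cs}$ be tangent to the fibers.

For small $\sigma$, a cone field $\{|dw|\le L|dz|\}$ is invariant, and it determines $E^{cu}$ over $\Lambda$. To extend $E^{cu}$ invariantly to $U$, choose it inside the cone on the fundamental domain $\overline U\setminus f(U)$, compatibly on the boundary, and iterate. We use the metric $|dz|^2+\varsigma^2|dw|^2$ on $U$, with $\varsigma$ small. Then $\vfi\circ f$ is as close as we like to $\log\|Dg^{-1}\|\circ\Pi$, and (a) and (c) hold.

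Since the fibers are contracted, each $g$-invariant probability has a unique $f$-invariant lift. The lift $\mu$ of $\bar\mu$ has support $\Lambda$. Its basin contains the preimage of the basin of $\bar\mu$, so it has full volume in $U$. Thus $\mu$ is the only SRB measure, and (b) holds with $c_u=c_*=-\int\vfi\,d\mu$.

\subsection{Stationary measures}

We consider perturbations given on $U$ by $f+t$, or by $f_s+t$, where $f_s$ is built in the same way from a smooth family $V_s$ with $V_0=V$ and $V_s=V$ outside the unit ball. They project to maps $g_s+\bar t$ of $\TT^u$.

We extend the translations to $M$ by flows of vector fields. Adding parameters whose vector fields vanish on $\overline U$, we can make all the fields together span $TM$. Then laws with positive density on the cubes $[-\ep,\ep]^q$ of parameters define non-degenerate perturbations on all of $M$. The extra parameters have no effect in $U$, and we ignore them.

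Let $\mathsf u_\ep$ be the uniform law on $[-\ep,\ep]^q$. Call a law with small compact support \emph{spread} if it dominates a positive multiple of some $\mathsf u_\ep$.

\begin{Lemma}\label{l.unique}
A spread law $\theta$ has a unique stationary measure $\mu^\theta$ in $U$. It depends continuously on $\theta$ and gives the time averages of almost every random orbit of every point of $U$.
\end{Lemma}

\begin{proof}
The support of a stationary measure is forward invariant under $f+t$ for all small $t$. So it contains an open set, hence a point of the basin of $\mu$, hence $\Lambda$. By stationarity, the measure dominates a multiple of volume near any given point of $\Lambda$. Distinct ergodic stationary measures are mutually singular, so there is only one. Continuity follows, because limits of stationary measures are stationary. The last assertion is Breiman's law of large numbers for Feller chains on compact spaces \cite{Br}.
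\end{proof}

We write $\bar\mu^\theta=\Pi_*\mu^\theta$. It is stationary for the projected chain $(z_n)$.

\begin{Lemma}\label{l.lower}
Given $c>0$ and $z_*\in\TT^u$, there are $k_0>0$ and a neighborhood $O$ of $z_*$ such that $\bar\mu^\theta\ge k_0\Leb|O$ for every spread law $\theta$ with sufficiently small support and $\int\vfi\,d\mu^\theta\le-c$.
\end{Lemma}

\begin{proof}
Apply Proposition~\ref{p.disks} with $c/2$. The disks of $\D$ are uniformly transverse to the fibers. So there are finitely many balls in $\TT^u$ such that each $\Pi_*m_\Delta$ dominates a fixed multiple of Lebesgue measure on one of them. Since $\omega(\D)$ is bounded below, the same holds for $\bar\mu^\theta$.

Each of these balls contains a preimage of $z_*$ under some $g^n$. Every composition of $n$ maps $C^1$-close to $g$ sends the ball over a fixed neighborhood of $z_*$, with bounded Jacobian. We conclude by stationarity.
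\end{proof}

Upper bounds will come from Kac's argument. Suppose that, starting from any point of a set $E$, the chain $(z_n)$ avoids $E$ at times $1,\dots,N$ with probability at least $k_1$. The events $\{z_j\in E,\ z_{j+1},\dots,z_{j+N}\notin E\}$, $0\le j<N$, are disjoint. Hence
\begin{equation}\label{e.kac}
\bar\mu^\theta(E)\le\frac1{k_1N}.
\end{equation}

\begin{Lemma}\label{l.tune}
Let $0<c<c_*$, and let $\theta'$ be a spread law with bounded density and support $[-\ep,\ep]^q$ such that $\int\vfi\,d\mu^{\theta'}>-c$. Then there are $0<a<1$ and $0<\ep'<\ep$ such that $\theta=a\theta'+(1-a)\mathsf u_{\ep'}$ satisfies $\int\vfi\,d\mu^\theta=-c$.
\end{Lemma}

\begin{proof}
The stationary measure of $a\theta'+(1-a)\delta_0$ equals $\sum_{n\ge0}a(1-a)^nf^n_*\zeta_a$, where $\zeta_a$ is its image under one step with law $\theta'$. We have $\zeta_a\le Cm$ with $C$ independent of $a$. The Abel means of $\vfi(f^nx)$ converge boundedly to $-c_*$ for almost every $x$. So the integral of $\vfi$ is less than $-c$ for some small $a=a_0$. By Lemma~\ref{l.unique}, this remains true when $\delta_0$ is replaced by $\mathsf u_{\ep'}$ with $\ep'$ small. Now apply the intermediate value theorem for $a\in[a_0,1]$.
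\end{proof}

\section{Partial loss of the SRB measure}\label{s.sharp}

\begin{proof}[Proof of Theorem~\ref{t.C}]
Take $u=3$ and $V(z)=a(|z|)z$, where $a$ is non-decreasing, equals $|z|^2$ near $0$ and equals $\log3$ for $|z|\ge1$. Along the backward orbits in (V2) we have $|\phi_{-t}z|^{-2}=2t+O(1)$ for large $t$. Near the origin, $\operatorname{div}V=5|z|^2$ and $\|DV\|=3|z|^2$. So $J_t\asymp(1+t)^{-5/2}$ and $e^{W_t}\asymp(1+t)^{3/2}$. Thus (V1) and (V2) hold, with $\gamma=1/6$.

Let $f$ be the resulting diffeomorphism and $p$ its fixed point over $0$. Since $Dg(0)$ is the identity, $\vfi(p)=\chi(p)=0$. The matrix $DV$ is positive definite away from the origin, so $\|Dg(z)^{-1}\|<1$ for $z\ne0$. Hence $\chi>0$ almost everywhere for every ergodic measure other than $\delta_p$. By Theorems~\ref{t.A} and~\ref{t.srb}, every zero-noise limit has the form $\beta\mu+(1-\beta)\delta_p$.

Put $V_s=V-s\rho(z)z$, where $\rho$ is a bump function in the unit ball equal to $1$ near $0$. Fix $c$ and a small $\ep$. Let $O$ be given by Lemma~\ref{l.lower} for the point $z_*=(1/3,0,0)$, which is a preimage of $0$. For $s=\ep/2$ the origin is a sink of $g_s$. So there are a ball $O'$ around $0$, a neighborhood $E\subset O$ of $z_*$ disjoint from $O'$, and a small cube of parameters around $(s,t)=(\ep/2,0)$, all of whose maps send $E\cup O'$ into $O'$.

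Let $\theta''$ be the uniform law on this cube, and put $\theta'=N^{-1}\mathsf u_\ep+(1-N^{-1})\theta''$. With probability $(1-1/N)^N\ge1/4$, the first $N$ parameters lie in the small cube. So \eqref{e.kac} gives $\bar\mu^{\theta'}(E)\le4/N$. For large $N$, Lemma~\ref{l.lower} then forces $\int\vfi\,d\mu^{\theta'}>-c$.

Let $\theta_\ep$ be the law provided by Lemma~\ref{l.tune}. These laws form a non-degenerate perturbation with $\int\vfi\,d\mu^\ep=-c$ for all small $\ep$. By Lemma~\ref{l.unique}, $f$ is non-uniformly expanding for random orbits at rate $c$. Every zero-noise limit satisfies $-\beta c_*=-c$.
\end{proof}

\section{Instability under additive noise}\label{s.unstable}

We now prove Theorem~\ref{t.D}. We construct a planar flow in which a saddle concentrates mass along one side of a separatrix. Unperturbed orbits on that side leave quickly. The noise moves a fixed fraction of this mass to the other side, where it is delayed near a degenerate equilibrium.

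\subsection{The vector field}

In the coordinates $z=3^Ye^{iX}$, the field $(\log3)z$ is $\partial_Y$. We modify it in finitely many rectangles contained in $\{Y<0\}$, called \emph{plugs}. Each is modeled on $[-1,1]^2$, with $X$ rescaled to make it as thin as needed. The line $X=0$ of a plug is its \emph{axis}. Left and right refer to the direction of the flow.

A \emph{hyperbolic plug of ratio $\kappa>0$} carries the field
\[
\dot X=\rho_1X,\qquad \dot Y=1-\rho_2+\rho_2\,b(Y).
\]
Here $\rho_1,\rho_2$ are bump functions with values in $[0,1]$ and support in the interior, $\rho_1=1$ on $\supp\rho_2$, and $\rho_2=1$ near $\{0\}\times[0,\frac12]$. The function $b$ equals $-\kappa Y$ near $0$, is negative on $(0,\frac12)$, is positive off $[0,\frac12]$, and has $b'(\frac12)>0$.

The only equilibria are a saddle at the origin, near which the field is $(X,-\kappa Y)$, and a source at $(0,\frac12)$. Off the axis, $|X|$ never decreases, and it grows exponentially wherever $\dot Y\ne1$. So all orbits off the axis leave through the top. This applies to the two unstable branches of the saddle, the \emph{left} and \emph{right separatrices}, which then continue vertically. The linear form of the saddle gives the following.
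\begin{enumerate}
\item[(S)] Orbits slightly to the left of the right separatrix, or slightly to the right of the left one, come from the source of the plug. Orbits slightly to the left of the left separatrix enter through the bottom, slightly to the left of the axis.
\end{enumerate}

The \emph{slow plug} carries the field
\[
\rho_2\cdot(-2XY,\ X^2+Y^2)+(1-\rho_2)\cdot(0,1).
\]
Here $\dot Y>0$ except at the origin $p$, and the axis is invariant. Near $p$ the flow preserves area and the function $H=XY^2+X^3/3$. The separatrix of this plug is the upper half of its axis.

We start with a hyperbolic plug $P_1$ of ratio $5$, and then place
\begin{itemize}
\item a hyperbolic plug $P_2$ of ratio $10/9$ on the right separatrix of $P_1$;
\item a hyperbolic plug $P_3$ of ratio $1$ on the right separatrix of $P_2$;
\item a slow plug on the left separatrix of $P_3$;
\item a \emph{final} hyperbolic plug of ratio $1/100$ on each of the four remaining separatrices of these plugs.
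\end{itemize}
Each new plug lies above its parent and has the given separatrix as its axis. Its horizontal projection is contained in that of its parent and is disjoint from that of its sibling. Let $V$ be the resulting field, and let $q_i$ be the saddle of $P_i$. An orbit that stays in the unit ball converges to an equilibrium, so it lies on one of finitely many curves. Thus (V1) holds.

\subsection{Behavior over unperturbed orbits}

\begin{Lemma}
The field $V$ satisfies {\rm(V2)}.
\end{Lemma}

\begin{proof}
Consider an orbit segment of duration $t$ ending in $\{1\le|z|\le3\sqrt2\}$. Fix small square neighborhoods of the saddles and of $p$, and small round neighborhoods of the sources, including $z=0$. Let $\tau_i$, $\tau_F$, $\tau_S$ and $\tau_p$ be the times spent near $q_i$, near the final saddles, near the sources, and near $p$.

The remaining time is bounded. This is clear outside the plugs and in the slow plug. In a hyperbolic plug each neighborhood is visited at most once. No orbit stays forever in the compact complement of these neighborhoods, so each stay there is bounded.

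An orbit spending time $\tau$ near a saddle of ratio $\kappa$ leaves at distance $O(e^{-\kappa\tau})$ from a separatrix. An orbit entering a hyperbolic plug at distance $d$ from the axis spends time at least $\log(1/d)-C$ near its saddle. The slow plug changes the distance to the axis by a bounded factor, since $|H|\asymp|X|$ at the bottom and top of the neighborhood of $p$. Only the final plugs have ratio less than one. Hence
\begin{equation}\label{e.times}
5\tau_1\le\tau_F+C,\qquad \tfrac{10}9\tau_2\le\tau_F+C,\qquad \tau_3\le\tau_F+C .
\end{equation}
Using $dX\,dY$ as the area form near the plugs changes $J_t$ by a bounded factor. Integrating the divergence, we find $\sigma_0>0$ such that
\begin{equation}\label{e.jac}
-\log J_t\ge\sigma_0\tau_S+0.99\,\tau_F-4\tau_1-\tfrac19\tau_2-C .
\end{equation}

Suppose first that the segment stays outside a much smaller neighborhood of $p$. Then $\tau_p\le C$, and $t+W_t\le C(1+\tau_S+\tau_F)$. By \eqref{e.times} and \eqref{e.jac}, $J_t\le Ce^{-\sigma_0\tau_S-0.09\tau_F}$. This implies (V2) for small $\gamma$.

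Otherwise the segment passes $p$ along a level curve with $|H|$ small. Here $H\ne0$, since the axis leads to an equilibrium, and $\tau_F\ge\log(1/|H|)-C$. Writing $r^2=X^2+Y^2$, we have $\dot Y=r^2$ and $Cr\ge|Y|+|H|^{1/3}$. Therefore
\[
\tau_p=\int\frac{dY}{r^2}\le C|H|^{-1/3}\le Ce^{\tau_F/3},\qquad
\int r\,dt=\int\frac{dY}r\le C(1+\tau_F).
\]
Since $\|DV\|\le Cr$ near $p$, we again have $W_t\le C(1+\tau_S+\tau_F)$.

The orbit arrives close to the left separatrix of $P_3$. By (S), it comes either from the source of $P_3$ or from slightly to the left of the axis of $P_3$. This axis is the right separatrix of $P_2$, so in the second case the orbit comes from the source of $P_2$. In both cases $\tau_1=0$. Then
\[
J_t\le Ce^{-\sigma_0\tau_S-0.89\tau_F},\qquad (1+t)^{9/4}\le C(1+\tau_S)^{9/4}e^{0.75\tau_F},
\]
and (V2) follows for small $\gamma$.
\end{proof}

Let $g$ and $f$ be the maps associated to $V$ in Section~\ref{s.class}. They have all the deterministic properties stated in Theorem~\ref{t.D}.

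\subsection{Behavior over random orbits}

The projected chain is $z_n=g(z_{n-1})+\ep\bar\xi_n$, where $\bar\xi_n$ is bounded and has a density bounded below near $0$. Since $\eta$ is now fixed, in the coordinates of the plugs this is the map $\phi_1$ followed by a kick of size $O(\ep)$.

We use two facts that hold for all values of the kicks. Near a saddle of ratio $\kappa$,
\begin{equation}\label{e.lin}
X_n=e^n\big(X_0+O(\ep)\big),\qquad Y_n=e^{-\kappa n}Y_0+O(\ep).
\end{equation}
A compact piece of a separatrix is traversed in a bounded number of steps, during which the signed distance to it is multiplied by a factor $\asymp1$, up to an error $O(\ep)$.

Let $z_*$ be a point on the lower stable branch of $q_1$, close to $q_1$. Let $I$ be a short interval around its $Y$-coordinate. In the coordinates of $P_1$, put
\[
E_\ep=[\ep^{0.19},2\ep^{0.19}]\times I .
\]

\begin{Lemma}\label{l.trap}
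There is $k_1>0$ such that, for small $\ep$, the chain started at any point of $E_\ep$ avoids $E_\ep$ at times $1,\dots,N=\lfloor\ep^{-1/5}\rfloor$ with probability at least $k_1$.
\end{Lemma}

\begin{proof}
The chain leaves $E_\ep$ at the first step. We show that with probability at least $k_1$ it then follows the separatrices to $p$ and stays near $p$ for $N$ steps.

\emph{Passing $q_1$ and $q_2$.} By \eqref{e.lin}, the chain leaves $q_1$ when $e^n\asymp\ep^{-0.19}$. It does so along the right separatrix, with $Y_n\asymp-\ep^{0.95}$. So it arrives near $q_2$ with $X\asymp\ep^{0.95}$. Fix a small $\delta'>0$, and stop the chain at the first time when $X\ge\delta'$. Since $0.95\cdot\frac{10}9>1$, at this time $|Y|\le K_1\ep$ for all small $\ep$, where $K_1$ does not depend on $\delta'$.

\emph{Crossing the separatrix.} Take a smooth function $v$ near the connection from $q_2$ to $q_3$, with $dv\ne0$, which vanishes on the connection and is positive on its left. We choose $v=Y$ near $q_2$ and $v=-X$ near $q_3$. The map $\phi_1$ preserves the sign of $v$. There is $k_2>0$ such that each kick, conditionally on the past, increases $v$ by at least $k_2\ep$ with probability at least $k_2$. Call such a kick favorable.

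Choose $n_1$ with $e^{-10n_1/9}K_1<k_2$. Then choose $\delta'$ so small that the stopped chain remains near $q_2$ for $n_1$ more steps. If these $n_1$ kicks are favorable, $v$ becomes positive. Further favorable kicks keep $v\ge k_2\ep$, and after $n_2$ such steps near $q_3$ we have $v\ge e^{n_2}k_2\ep$. Fix $n_2$ so that this exceeds twice the error term for $X$ in \eqref{e.lin}.

The total number of favorable kicks required is bounded independently of $\ep$. So they all occur with probability at least some $k_1>0$, and at the end $X\asymp-\ep$.

\emph{Passing $q_3$.} Now, whatever the later kicks are, \eqref{e.lin} shows that the chain leaves $q_3$ along the left separatrix, at distance $O(\ep)$ from it. It therefore arrives near $p$ with $Y<0$ and $|H|=O(\ep)$.

\emph{Waiting near $p$.} Each step changes $H$ by $O(\ep)$. So during the next $N$ steps, as long as the chain is near $p$, we have $|X|^3\le3|H|\le C\ep^{4/5}$. That is, $|X|\le r_\ep:=C\ep^{4/15}$. The increments of $Y$ lie between $-C\ep$ and $C(Y^2+r_\ep^2)$. Since $N\ep\to0$, the chain cannot leave downwards. A step starting with $Y\le0$ ends with $Y\le Cr_\ep^2$. While $|Y|\le r_\ep$, each increment is at most $Cr_\ep^2$. Since $Nr_\ep=O(\ep^{1/15})$, we get $Y\le CNr_\ep^2<r_\ep$ throughout these $N$ steps. So the chain stays near $p$.
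\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.D}]
Uniqueness of $\mu^\ep$ follows from Lemma~\ref{l.unique}. Suppose that $\int\vfi\,d\mu^\ep\le-c<0$ along a sequence $\ep\to0$. Let $O$ be the neighborhood of $z_*$ given by Lemma~\ref{l.lower}, and take $I$ so short that $E_\ep\subset O$ for small $\ep$. Then Lemma~\ref{l.lower}, Lemma~\ref{l.trap} and \eqref{e.kac} give
\[
C^{-1}\ep^{0.19}\le\bar\mu^\ep(E_\ep)\le C\ep^{0.2},
\]
which is impossible for small $\ep$. This proves item (1).

For item (2), fix $0<c<c_*$. By item (1), Lemma~\ref{l.tune} applies to $\theta'=\mathsf u_\ep$ for all small $\ep$. It yields laws $\theta_\ep=a\,\mathsf u_\ep+(1-a)\mathsf u_{\ep'}$ with $\int\vfi\,d\mu^{\theta_\ep}=-c$. By Lemma~\ref{l.unique}, $f$ is non-uniformly expanding for random orbits at rate $c$. Every zero-noise limit integrates $\vfi$ to $-c\ne-c_*$, so none of them is $\mu$.
\end{proof}

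\end{document}
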